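\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[The Douglas question]{The sharp threshold in the Douglas question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly for which $\delta$ the Douglas question on the Hardy space has an affirmative answer. Every symbol $\varphi$ whose harmonic extension satisfies $\delta\leqslant|\widehat\varphi|\leqslant1$ induces an invertible Toeplitz operator if and only if $\delta>\delta_*$, where $\delta_*$ is the only parameter for which an explicit system of convolution equations is solvable. We show that $1/\cosh 1\leqslant\delta_*\leqslant\sqrt3-1$, and we also obtain a new invertibility criterion for harmonic symbols on the Bergman space.
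\end{abstract}

\maketitle

\section{Introduction}

Write $\DD$ for the open unit disk, $\TT$ for its boundary and $dm$ for normalized arc length on $\TT$. Let $P_+$ be the orthogonal projection of $L^2(\TT)$ onto the Hardy space $H^2$. The Toeplitz operator with symbol $\varphi\in L^\infty(\TT)$ acts on $H^2$ by $T_\varphi f=P_+(\varphi f)$. Its Berezin transform is the Poisson integral $\widehat\varphi$. For a bounded function $\varphi$ on $\DD$ we denote by $\mathbf T_\varphi$ the Toeplitz operator on the Bergman space $L_a^2$, defined in the same way with the Bergman projection. For $0<\delta\leqslant1$ put
$$\cD_\delta=\big\{\varphi\in L^\infty(\TT):\ \delta\leqslant|\widehat\varphi(z)|\leqslant1\ \text{for all } z\in\DD\big\}.$$

One would like to read the invertibility of a Toeplitz operator from the values of its symbol. In this spirit Douglas \cite{Dou} asked the following.

\begin{ques}[\emph{The Douglas question}]\label{Q1}
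Let $\varphi\in\cD_\delta$ for some $\delta>0$. Must $T_\varphi$ be invertible on $H^2$?
\end{ques}

The answer depends on $\delta$. Tolokonnikov \cite{Tol} proved that it is affirmative for $\delta>45/46$, and Nikolskii \cite{Nik} lowered this to $\delta>23/24$. On the other hand, Wolff \cite{Wol} used a martingale construction to show that it is negative for some $\delta>0$. These results leave the following problem.

\begin{ques}\label{Q2}
For exactly which $\delta$ is $T_\varphi$ invertible for every $\varphi\in\cD_\delta$?
\end{ques}

The analogue of Question \ref{Q1} on the Bergman space has been studied mainly for harmonic symbols, which coincide with their Berezin transforms. It has an affirmative answer for real symbols, by McDonald and Sundberg \cite{MS}, and for $\overline z+h$ with $h$ in the disk algebra, by the recent theorem of Wang and Zhao \cite{WZ}. The latter paper also surveys the subject. For general bounded harmonic symbols, Zhao and Zheng \cite{ZZ} obtained a counterpart of the Tolokonnikov--Nikolskii theorem: $\mathbf T_\varphi$ is invertible if $|\varphi|\geqslant\delta\|\varphi\|_\infty$ with $\delta>2\sqrt2/3=0.942\ldots$.

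In this paper we answer Question \ref{Q2} for every $\delta$. By Theorem \ref{Main}, the answer is affirmative precisely when $\delta>\delta_*$, where $\delta_*$ is determined by the system \eqref{E1}--\eqref{E3}. In particular there is a counterexample at the critical value itself. We have no closed form for $\delta_*$, but we prove that $0.648<\delta_*<0.733$. A non-rigorous quadrature of the system, which plays no part in the proofs, gives $\delta_*\approx0.68$. In Theorem \ref{Berg} we replace the constant of Zhao and Zheng by $0.77$, without claiming that this value is optimal.

Both halves of Theorem \ref{Main} come from one harmonic mapping of a strip into an annulus. It solves a free boundary problem and folds along the inner circle. Above the threshold this mapping generates a Bellman function, which yields a uniform $A_2$ estimate. At the threshold it is incompatible with the Bellman function that Poletsky's theorem on analytic disks would provide.

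Several ideas are borrowed. The link between the Douglas question and martingales is due to Wolff \cite{Wol}, and the link between martingales and analytic disks goes back to Bu and Schachermayer \cite{BS} and Poletsky \cite{Pol}. Locally concave Bellman functions built from tangent lines to an obstacle were developed by Slavin and Vasyunin \cite{SV} and by Ivanisvili, Osipov, Stolyarov, Vasyunin and Zatitskiy \cite{IOSVZ}. Lemmas \ref{Inv} and \ref{Var} apply their method. The boundary conditions of our free boundary problem are instances of the smooth fit principle from optimal stopping.

\section{Preliminaries}

This section collects the known results and elementary facts used later. The first is Poletsky's theorem.

\begin{lem}[\cite{Pol}]\label{Pol}
Let $H$ be a continuous real function on a domain $\mathcal X\subset\CC^n$. For $x\in\mathcal X$ let $B(x)$ be the supremum of $\int_\TT H\circ g\,dm$ over all maps $g$ into $\mathcal X$ that are analytic near $\overline\DD$ and satisfy $g(0)=x$. If $B$ is finite, then it is plurisuperharmonic.
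\end{lem}

Next come the theorems of Hunt--Muckenhoupt--Wheeden and Helson--Szeg\H{o} in quantitative form. A tilde denotes the harmonic conjugate.

\begin{lem}[{\cite{HMW}; \cite[Chapters IV and VI]{Gar}}]\label{HS}
Let $v$ be a smooth real function on $\TT$ with $\widehat{e^{v}}\,\widehat{e^{-v}}\leqslant Q$ on $\DD$. There is a constant $C$, depending only on $Q$, such that $P_+$ has norm at most $C$ on $L^2(e^vdm)$, and $v=b_1+\widetilde b_2+\mathrm{const}$ with real functions satisfying $\|b_1\|_\infty\leqslant C$ and $\|b_2\|_\infty<\pi/2$.
\end{lem}

We also need a standard consequence of Arakelian's theorem. Let $D_j=\{|z-3j|<1\}$ for $j\geqslant1$, and let $E=[3,\infty)\cup\bigcup_j\overline{D_j}$.

\begin{lem}\label{Ara}
Let $h$ be continuous on $E$ and analytic in each $D_j$, and let $\epsilon$ be a positive continuous function on $E$. Then some entire function differs from $h$ by less than $\epsilon$ on $E$.
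\end{lem}

\begin{proof}
The complement of $E$ in the Riemann sphere is connected and locally connected at infinity. By Arakelian's theorem \cite{RR}, every such $h$ is therefore a uniform limit on $E$ of entire functions. Take a real $\lambda\in C(E)$, constant on each $D_j$, with $e^{\lambda+1}<\epsilon$. Choose entire $g_1,g_2$ with $|g_1-\lambda|<1$ and $|g_2-he^{-g_1}|<1$ on $E$. Then $g_2e^{g_1}$ works.
\end{proof}

Call $\varphi$ \emph{regular} if it is harmonic and zero-free near $\overline\DD$. For a regular $\varphi$ we fix a continuous branch of $\arg\varphi$, and we always write $u$ for the harmonic function on $\DD$ that equals $\arg\varphi$ on $\TT$.

If $\varphi\in\cD_\delta$, the functions $\varphi_r(z)=r\widehat\varphi(rz)$, $0<r<1$, are regular and satisfy $r\delta\leqslant|\varphi_r|<1$. As $r\to1$, the operators $T_{\varphi_r}$ and their adjoints converge strongly to $T_\varphi$ and its adjoint, and the same is true on the Bergman space. Hence, to prove invertibility, it suffices to bound the inverses uniformly for regular symbols.

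\begin{lem}\label{Crit}
If $\varphi$ is regular, $\delta\leqslant|\varphi|\leqslant1$ and $\widehat{e^{\widetilde u}}\,\widehat{e^{-\widetilde u}}\leqslant Q$, then $T_\varphi$ is invertible and $\|T_\varphi^{-1}\|\leqslant C(Q)/\delta$.
\end{lem}

\begin{proof}
Let $f=e^{(\widetilde u-iu)/2}$, and let $o$ be the outer function with $|o|^2=|\varphi|$ on $\TT$. Then $\varphi=\overline{fo}\cdot(o/f)$ on $\TT$, so $T_\varphi^{-1}g=(f/o)P_+(g/\overline{fo})$. Since $|f|^2=e^{\widetilde u}$, Lemma \ref{HS} gives the bound.
\end{proof}

For $r\geqslant\delta$ define
\begin{equation}\label{ell}
\ell(r)=\sqrt{r^2/\delta^2-1},\qquad J_\delta(r)=\ell(r)-\arctan\ell(r).
\end{equation}
The function $J_\delta$ is nonnegative and strictly increasing.

\begin{lem}\label{Inv}
If $\varphi$ is regular and $\delta<|\varphi|\leqslant\rho$ on $\overline\DD$, then
$$|\arg\varphi-u|+J_\delta(|\varphi|)\leqslant J_\delta(\rho)\quad\text{on }\overline\DD.$$
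\end{lem}

\begin{proof}
On the universal cover of $\{|w|>\delta\}$ write $w=\delta e^{i\tau}(1+i\ell)$ with $\ell>0$. Then $\arg w+J_\delta(|w|)=\tau+\ell$. This function has gradient $ie^{i\tau}/\delta$ and Hessian $\delta^{-2}\ell^{-1}e^{i\tau}\otimes e^{i\tau}$, where we identify $\CC$ with $\RR^2$. So it is locally convex, and by reflection so is $-\arg w+J_\delta(|w|)$. Thus the functions $\pm(\arg\varphi-u)+J_\delta(|\varphi|)$ are subharmonic, and the maximum principle applies.
\end{proof}

Finally, for a bounded real function $b$ on $\RR$ put
$$\cS b(\sigma)=\frac1\pi\int_\RR\frac{b(s)}{\cosh(\sigma-s)}\,ds,\qquad|\im\sigma|<\frac\pi2 .$$
This function is analytic and is real on $\RR$. Its real part is the Poisson integral for the strip with data $b$ on both boundary lines. In particular,
\begin{equation}\label{ex}
\cS(\tanh)(x)=\tanh\frac x2,\qquad \cS\Big(\sinh\frac{\cdot}{2}\Big)(x)=\sqrt2\sinh\frac x2 .
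\end{equation}
On $\RR$, the operator $\cS$ preserves oddness and monotonicity. For odd $b$ we have
\begin{equation}\label{odd}
\cS b(x)=\frac2\pi\int_0^\infty\frac{\sinh x\,\sinh s}{\cosh^2s+\sinh^2x}\,b(s)\,ds.
\end{equation}
Hence $\cS$ preserves inequalities on $(0,\infty)$ between odd functions.

Let $x=\re\sigma$. Since $|\cosh(\sigma-s)|\geqslant|\sinh(x-s)|$, writing $b(s)=b(x)+O(|s-x|)$ near $s=x$ gives
\begin{equation}\label{loc}
\Big|\int_{x-1}^{x+1}\frac{b(s)}{\cosh(\sigma-s)}\,ds\Big|\leqslant C\max_{|s-x|\leqslant1}\big(|b(s)|+|b'(s)|\big)
\end{equation}
for $b\in C^1$, with an absolute constant $C$. In particular $\cS b$ is bounded in the strip if $b$ and $b'$ are bounded.

\section{Main Results}

Consider the following system. The unknowns are two numbers $\delta_0\in(0,1)$ and $c>0$, and two odd nondecreasing functions $\alpha,\gamma:\RR\to(-\frac\pi2,\frac\pi2)$.
\begin{gather}
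\sin\gamma=\delta_0\,\cS(\sin\alpha),\qquad \tan\alpha=c\sinh x+\cS(\tan\gamma),\label{E1}\\
c+\frac2\pi\int_0^\infty\frac{\tan\gamma(s)}{\sinh s}\,ds=1,\label{E2}\\
c\int_0^\infty\big(\cosh s-\sinh s\,\sin\alpha(s)\big)\,ds=\frac{\sqrt{1-\delta_0^2}}{\delta_0}.\label{E3}
\end{gather}
Our main result is the following.

\begin{thm}\label{Main}
The system \eqref{E1}--\eqref{E3} is solvable for exactly one value $\delta_0=\delta_*$. For $0<\delta\leqslant1$, the operator $T_\varphi$ is invertible on $H^2$ for every $\varphi\in\cD_\delta$ if and only if $\delta>\delta_*$. In that case $\sup_{\varphi\in\cD_\delta}\|T_\varphi^{-1}\|<\infty$. Moreover,
$$\frac1{\cosh1}\leqslant\delta_*\leqslant\sqrt3-1 .$$
\end{thm}

On the Bergman space we obtain:

\begin{thm}\label{Berg}
Let $\varphi\not\equiv0$ be a bounded harmonic function with $|\varphi|\geqslant0.77\,\|\varphi\|_\infty$ on $\DD$. Then $\mathbf T_\varphi$ is invertible on $L_a^2$.
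\end{thm}

The proofs require several lemmas. We start by solving the system.

\begin{lem}\label{Exist}
The system \eqref{E1}--\eqref{E3} has a solution.
\end{lem}

\begin{proof}
Put $h(t)=t/\sqrt{1+t^2}$ and $I(F)=\int_0^\infty(\cosh s-F(s)\sinh s)\,ds$. Inequalities between odd functions are understood on $(0,\infty)$. The functional $I$ is decreasing and $I(\tanh)=\pi/2$, so $I(h(0.9\sinh))=(1+\eta)\pi/2$ with $\eta>0$. Fix $\beta_0>0$ so small that $\tan\beta_0\leqslant\min\{(1+\eta)\beta_0,\pi/20\}$.

Let $\mathcal K$ consist of the pairs $(\beta,F)$ with $\beta_0\leqslant\beta\leqslant\arctan2$ and $F$ odd, nondecreasing and $0\leqslant F\leqslant\tanh$. By Helly's theorem, $\mathcal K$ is a compact convex subset of $\RR\times L^1(e^{-|x|}dx)$. For $(\beta,F)\in\mathcal K$ define successively
\begin{gather*}
G=h^{-1}(\cos\beta\cdot\cS F),\qquad c=1-\frac2\pi\int_0^\infty\frac{G(s)}{\sinh s}\,ds,\\
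T=c\sinh x+\cS G,\qquad F_1=h(T),\qquad \beta_1=\arctan\big(cI(F_1)\big).
\end{gather*}
We check that $(\beta_1,F_1)\in\mathcal K$.

By \eqref{ex}, $0\leqslant G\leqslant h^{-1}(\cos\beta\tanh\frac x2)\leqslant\sinh\frac x2$. The substitution $v=\tanh\frac s2$ gives
$$0\leqslant1-c\leqslant\frac2\pi\int_0^1\frac{\cos\beta\,dv}{\sqrt{1-v^2\cos^2\beta}}=1-\frac{2\beta}\pi ,$$
so $2\beta/\pi\leqslant c\leqslant1$. By \eqref{odd} we have $\cS G\leqslant(1-c)\sinh x$, and by \eqref{ex} we have $\cS G\leqslant\sqrt2\sinh\frac x2\leqslant2^{-1/2}\sinh x$. Hence
$$c\sinh x\leqslant T\leqslant\min\{1,\,c+2^{-1/2}\}\sinh x .$$
Thus $F_1$ is odd and increasing, and $0\leqslant F_1\leqslant\tanh$. Next,
$$cI(F_1)\leqslant c\int_0^\infty e^{-s}ds+\int_0^\infty\big(1-h(c\sinh s)\big)\,c\cosh s\,ds=c+1\leqslant2 .$$
If $c\geqslant1/10$, then $cI(F_1)\geqslant\pi/20$. If $c<1/10$, then $T\leqslant0.9\sinh x$, and so $cI(F_1)\geqslant(1+\eta)\beta$. In both cases $\beta_1\geqslant\beta_0$.

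The map $(\beta,F)\mapsto(\beta_1,F_1)$ is continuous, by the bounds above and dominated convergence. Schauder's theorem provides a fixed point. Then $\delta_0=\cos\beta$, $c$, $\alpha=\arctan T$ and $\gamma=\arctan G$ solve the system.
\end{proof}

From now on we fix an arbitrary solution and write $\delta_0=\cos\beta$ with $0<\beta<\pi/2$. Let
$$\Sigma=\{\sigma=x+iy:\ 0<y<\pi/2\}.$$
We call the lines $y=0$ and $y=\pi/2$ the \emph{bottom} and the \emph{top}. Adding to $\overline\Sigma$ the two \emph{ends} $\{\pm\infty+iy:0\leqslant y\leqslant\pi/2\}$ gives a compact set $\Sigma^*$. Define
$$p(\sigma)=\delta_0\,\cS(\sin\alpha)(\sigma),\qquad t(\sigma)=-ic\cosh\sigma+\cS(\tan\gamma)\big(\sigma-\tfrac{\pi i}2\big).$$
The equations \eqref{E1} say that
\begin{equation}\label{bc}
\begin{aligned}
p&=\sin\gamma,& \re t&=\tan\gamma&&\text{on the bottom},\\
\re p&=\delta_0\sin\alpha,& t&=\tan\alpha&&\text{on the top},
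\end{aligned}
\end{equation}
and \eqref{E2} says that $t(0)=-i$.

By \eqref{E1}, the functions $\alpha$ and $\gamma$ are real analytic with $\alpha',\gamma'>0$. Hence $p$ and $t$ are analytic near $\overline\Sigma$. Differentiating their definitions shows that $\re p'>0$ and $\re t'>0$ on $\overline\Sigma$. So both functions are injective there, $\im p>0$ for $y>0$, and each of $p$ and $t+i$ has just one zero, a simple zero at $\sigma=0$. Therefore
$$\mu=\frac p{t+i}$$
is analytic and zero-free near $\overline\Sigma$.

Define analytic functions $k$ and $Z=X+iY$ by
$$k'=-tp',\quad k(0)=1,\qquad Z'=p'/\mu,\quad Z(0)=0,$$
and put
$$W=W_1+iW_2=\re k+i\re p,\qquad \zeta=We^{-iX},\qquad \Phi=e^{-Y}\im p .$$
The function $W$ is the harmonic mapping mentioned in the introduction. The reflection $\sigma\mapsto-\overline\sigma$ changes $(W,X,Y)$ into $(\overline W,-X,Y)$, so it is enough to study one end. Since $Z'\neq0$, we may use $Z$ as a local coordinate, and then
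\begin{equation}\label{dZ}
dp=\mu\,dZ,\qquad dk=(i\mu-p)\,dZ .
\end{equation}

\begin{lem}\label{Bdry}
We have $W=e^{iX}$ on the bottom and $W=\delta_0e^{i\alpha}$ on the top. As $x\to+\infty$, uniformly for $0\leqslant y\leqslant\pi/2$,
\begin{gather*}
W\to\delta_0(\ell+i),\qquad X\to X_0-\ell,\qquad \mu\to0,\\
\im p=O(e^{-x}),\qquad Y/x\to-\tfrac2\pi\tan\beta,
\end{gather*}
where $\ell=(1-2y/\pi)\tan\beta$ and $X_0=\frac\pi2-\beta+\tan\beta$. Moreover, $W_1>0$ on $\overline\Sigma$.
\end{lem}

\begin{proof}
On the bottom, \eqref{bc} gives $dW_1=-\sin\gamma\,d\gamma$ and $\re(1/\mu)=1/\cos\gamma$, so $dX=d\gamma$. Thus $X=\gamma$ and $W=e^{i\gamma}$ there. On the top $dW_1=-\delta_0\sin\alpha\,d\alpha$, so $W-\delta_0e^{i\alpha}$ is a real constant.

Let $F=\sin\alpha$. The function $\tan\gamma$ and its derivative are bounded, so $t=-ic\cosh\sigma+O(1)$ on $\overline\Sigma$. Also, \eqref{E1} shows that $F'$ and $F''$ are $O(e^{-2|x|})$. In the integral $p'=\delta_0\cS(F')$ we use \eqref{loc} for $|s-x|\leqslant1$ and dominated convergence elsewhere. This gives, uniformly in $y$,
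$$e^\sigma p'(\sigma)\to\frac{2\delta_0}\pi\int_\RR F'(s)e^s\,ds=\frac{4\delta_0}\pi\int_0^\infty(\cosh s-F(s)\sinh s)\,ds=\frac{4\sin\beta}{\pi c},$$
where the last equality is \eqref{E3}. Consequently $p\to\delta_0$, $\im p=O(e^{-x})$, $\mu\to0$, and
$$k'\to\frac{2i}\pi\sin\beta,\qquad Z'\to-\frac{2i}\pi\tan\beta .$$
On the bottom $\gamma\to\frac\pi2-\beta$. Integrating $k'$ and $Z'$ yields the stated limits. In particular $W\to i\delta_0$ on the top, so the constant above is zero. Finally, $W_1>0$ by the minimum principle.
\end{proof}

Thus $W$, $X$ and $\zeta$ extend continuously to $\Sigma^*$. There $W\neq0$, and $\arg W\in[-\frac\pi2,\frac\pi2]$ is continuous. The next lemma is the heart of the matter. It concerns the symmetric matrix
$$M=\begin{pmatrix}W_1-\re\mu&\im\mu\\ \im\mu&\re\mu-\im p\end{pmatrix},$$
whose entries are harmonic functions, and the domain
$$\Delta=\big\{(r,\theta):\ \delta_0<r<1,\ \ |\theta|+J_{\delta_0}(r)<J_{\delta_0}(1)\big\}.$$

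\begin{lem}\label{Key}
\emph{(a)} The matrix $M$ is positive definite on $\Sigma$.

\emph{(b)} The map $\Pi=(|W|,\arg W-X)$ is a diffeomorphism of $\Sigma$ onto $\Delta$.

\emph{(c)} At every point of the top, the vector $\nu=-p/p'$ points strictly into $\Sigma$, and the derivatives of $\zeta$ and $\Phi$ in the direction $\nu$ vanish.
\end{lem}

\begin{proof}
(a) On the bottom,
$$\det M=|\mu|^2\big(W_1\re(1/\mu)-1\big)=0,\qquad \operatorname{tr}M=W_1>0,$$
so $M\geqslant0$ there. At the ends $M$ tends to $\operatorname{diag}(\delta_0\ell,0)\geqslant0$. On the top we have $1/(t+i)=-ie^{i\alpha}\cos\alpha$ and $p=\delta_0\sin\alpha+i\im p$. Substituting, we find
\begin{equation}\label{top}
M=\kappa\,\mathbf e\otimes\mathbf e,\qquad \kappa=\delta_0\cos\alpha-\im p,\qquad \mathbf e=(\cos\alpha,-\sin\alpha).
\end{equation}

Fix a point $\sigma_0$ of the top, and freeze $\alpha$ and $\mathbf e$ at their values there. Then
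$$\langle M\mathbf e,\mathbf e\rangle=\re\big(-e^{-2i\alpha}\mu+ip\sin^2\alpha+k\cos^2\alpha\big)\quad\text{on }\overline\Sigma .$$
At $\sigma_0$ we have $t'=\alpha'/\cos^2\alpha$, and hence $\mu'=-ie^{i\alpha}p'\cos\alpha+e^{2i\alpha}p\alpha'$. So the analytic function in parentheses has derivative $ip'-p\alpha'$ at $\sigma_0$. Since $\re p'=\delta_0\alpha'\cos\alpha$ there, we obtain
\begin{equation}\label{d1}
\partial_y\langle M\mathbf e,\mathbf e\rangle(\sigma_0)=-\kappa\alpha' .
\end{equation}

Suppose that the minimum of $\langle M(\sigma)\mathbf v,\mathbf v\rangle$ over $\sigma\in\Sigma^*$ and unit vectors $\mathbf v$ is negative. By the minimum principle it is attained at a point $\sigma_0$ of the top. By \eqref{top}, $\mathbf v=\pm\mathbf e$ and $\kappa<0$. But then \eqref{d1} shows that smaller values occur just below $\sigma_0$, a contradiction. Thus $M\geqslant0$.

If $M\mathbf v=0$ at a point of $\Sigma$, then the nonnegative harmonic function $\langle M\mathbf v,\mathbf v\rangle$ vanishes identically, and so $M\mathbf v\equiv0$. Now $\mu(0)$ is real by symmetry, so $\mu(0)=1$ and $M(0)=\operatorname{diag}(0,1)$. Along the bottom, $M\to\operatorname{diag}(\sin\beta,0)$. Hence $\mathbf v=0$, which proves (a).

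(b) By \eqref{dZ}, the real and imaginary parts of $e^{iX}d\zeta=dW-iW\,dX$ are
\begin{equation}\label{dzeta}
-(M_{21}\,dX+M_{22}\,dY)\quad\text{and}\quad-(M_{11}\,dX+M_{12}\,dY).
\end{equation}
So $\Pi$ is a local diffeomorphism on $\Sigma$, by (a). It is continuous on $\Sigma^*$, and by Lemma \ref{Bdry} it maps $\Sigma^*\setminus\Sigma$ into
$$\Gamma=\{r=\delta_0\}\cup\big\{\delta_0\leqslant r\leqslant1,\ |\theta|+J_{\delta_0}(r)=J_{\delta_0}(1)\big\}.$$
Thus $\Pi(\Sigma)$ is a bounded open set whose boundary lies in $\Gamma$. It therefore misses the two unbounded components of $\RR^2\setminus\Gamma$. Being open, it also misses their closures, which contain $\Gamma$. The remaining component is $\Delta$. Hence $\Pi:\Sigma\to\Delta$ is a proper local diffeomorphism, that is, a covering. Since $\Delta$ is simply connected, (b) follows.

(c) Let $\sigma_0$ and $\mathbf e$ be as above, and let $\mathbf e^\perp$ be a unit vector orthogonal to $\mathbf e$. The harmonic function
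$$\langle M\mathbf e^\perp,\mathbf e^\perp\rangle=\re(k+ip)-\langle M\mathbf e,\mathbf e\rangle$$
is positive on $\Sigma$ and vanishes at $\sigma_0$. It is the real part of an analytic function whose derivative at $\sigma_0$ is $p\alpha'-tp'$. Hopf's lemma gives
$$0>\partial_y\langle M\mathbf e^\perp,\mathbf e^\perp\rangle(\sigma_0)=t\im p'-\alpha'\im p=\frac{\im(p'\,\overline p)}{\delta_0\cos\alpha}.$$
Therefore $\im\nu<0$. In the direction $\nu$ we have $dp=-p$ and $dZ=-(\tan\alpha+i)$. The vector $(dX,dY)=(-\tan\alpha,-1)$ is orthogonal to $\mathbf e$, so $d\zeta=0$ by \eqref{top} and \eqref{dzeta}. Finally, $d\Phi=e^{-Y}(\im dp-\im p\,dY)=0$.
\end{proof}

We can now prove the estimate above the threshold.

\begin{lem}\label{Suff}
For every $\delta>\delta_0$ there is a constant $Q$ such that $\widehat{e^{\widetilde u}}\,\widehat{e^{-\widetilde u}}\leqslant Q$ on $\DD$ for all regular $\varphi$ with $\delta\leqslant|\varphi|\leqslant1$.
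\end{lem}

\begin{proof}
Fix $\rho<1$ with $\rho\delta>\delta_0$. By Lemma \ref{Inv} applied to $\rho\varphi$, the points $(\rho|\varphi|,\arg\varphi-u)$ lie in a compact subset of $\Delta$ that depends only on $\delta$ and $\rho$. Therefore
$$\sigma(z)=\Pi^{-1}\big(\rho|\varphi(z)|,\ \arg\varphi(z)-u(z)\big),\qquad z\in\overline\DD,$$
stays in a fixed compact subset of $\Sigma$. On that set $0<c_1\leqslant\Phi\leqslant c_2$.

Let $f=u\pm i\widetilde u$, with either sign. We claim that
$$B(z)=e^{\im f(z)}\,\Phi(\sigma(z))$$
is superharmonic. Fix $z_0\in\DD$. Near $\sigma(z_0)$ regard $U=\re(k-ip)$ as a harmonic function of $Z$. By \eqref{dZ},
$$U_X=-W_2,\quad U_Y=\im p=U-W_1,\quad U_{YY}=-U_{XX}=\re\mu,\quad U_{XY}=\im\mu .$$
Put $b(z)=f(z)-Z(\sigma(z))$. For $z$ near $z_0$ and $b=b_1+ib_2$ near $b(z_0)$, define
$$L(b,z)=e^{b_2}\Big[U\big(f(z)-b\big)-\re\big(e^{-ib_1}\rho\varphi(z)\big)\Big].$$
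For fixed $b$ this is a harmonic function of $z$.

By the definition of $\sigma(z)$, we have $e^{-ib_1}\rho\varphi(z)=W(\sigma(z))$ when $b=b(z)$. Differentiating in $(b_1,b_2)$ and using the formulas for $U$, we find that at $b=b(z)$
$$L=B(z),\qquad\nabla_bL=0,\qquad\nabla_b^2L=e^{b_2}M(\sigma(z)).$$
By Lemma \ref{Key}(a) and continuity, $L(\cdot,z)$ is convex on a fixed small disk about $b(z_0)$ for all $z$ near $z_0$. It attains its minimum there at $b(z)$. Hence $B(z)\leqslant L(b(z_0),z)$ near $z_0$, with equality at $z_0$. So $B$ satisfies the local super-mean value inequality, which proves the claim.

Since $B$ is continuous on $\overline\DD$, it follows that $c_1\widehat{e^{\pm\widetilde u}}\leqslant B\leqslant c_2e^{\pm\widetilde u}$ on $\DD$. Multiplying these two inequalities gives the lemma with $Q=(c_2/c_1)^2$.
\end{proof}

Conversely, an affirmative answer to the Douglas question produces a Bellman function. Let $A_\delta=\{w\in\CC:\delta<|w|<1\}$.

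\begin{lem}\label{Env}
Let $0<\delta<1$, and suppose that $T_\varphi$ is invertible for every $\varphi\in\cD_\delta$. Then there are $N>0$ and a locally Lipschitz function $\Psi$ on $A_\delta$ such that
\begin{equation}\label{obst}
1-N|w-1|^2\leqslant\Psi(w)\leqslant N ,
\end{equation}
and such that $e^{\im f}\,\Psi(\varphi e^{-i\re f})$ is superharmonic on every open set on which $f$ is analytic and $\varphi$ is harmonic with values in $A_\delta$. Moreover, $\delta\geqslant1/\cosh1$.
\end{lem}

\begin{proof}
Put $H_N(w,\xi)=e^{\im\xi}\big(1-N|we^{-i\re\xi}-1|^2\big)$. Let $f\in H^\infty$ and $g=e^{-if/2}$. If $T_\varphi$ is invertible, then the identity $T_\varphi g=P_+(\varphi g-\overline g)+\overline{g(0)}$ gives
$$\|g\|^2\leqslant2\|T_\varphi^{-1}\|^2\big(\|\varphi g-\overline g\|^2+|g(0)|^2\big).$$
In other words,
\begin{equation}\label{HN}
\int_\TT H_N(\varphi,f)\,dm\leqslant Ne^{\im f(0)}\qquad\text{whenever }N\geqslant2\|T_\varphi^{-1}\|^2 .
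\end{equation}

We first show that one $N$ makes the inequality in \eqref{HN} hold for all regular $\varphi$ with $\varphi(\overline\DD)\subset A_\delta$ and all $f$ analytic near $\overline\DD$. Otherwise, for each $j$ some such pair $(\varphi_j,f_j)$ violates it with $N=j$. Translate this pair to the disk $D_j$. By Runge's theorem we may assume that $f_j$ is a polynomial in $1/z$, hence bounded on $\{\re z\geqslant2\}$.

Since $A_\delta$ is connected, the functions $\varphi_j$ extend to a continuous map $E\to A_\delta$. We can write it as $h_1+\overline{h_2}$, with $h_1,h_2$ as in Lemma \ref{Ara}. That lemma gives a harmonic function $\psi$ on $\CC$ with $\psi(E)\subset A_\delta$, so close to $\varphi_j$ on $\overline{D_j}$ that $(\psi,f_j)$ still violates the inequality on $D_j$, for every $j$.

Let $\Omega$ be the simply connected union of the disks $D_j$ and the rectangles $\{3j<\re z<3j+3,\ |\im z|<\eta_j\}$. If the $\eta_j$ are small, then $\psi(\Omega)\subset A_\delta$. The harmonic measure of $\Omega$ at $3j$ majorizes normalized arc length of $\partial D_j$ on $\partial D_j\cap\partial\Omega$. So the two probability measures differ by $O(\eta_{j-1}+\eta_j)$ in total variation, where $\eta_0=0$. Also, $H_j(\psi,f_j)$ is bounded on $\overline\Omega$ independently of the widths.

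Hence we can choose the widths so that $(\psi\circ\omega_j,f_j\circ\omega_j)$ violates the inequality with $N=j$ for every $j$, where $\omega_j:\DD\to\Omega$ is a conformal map with $\omega_j(0)=3j$. The symbols $\psi\circ\omega_j$ belong to $\cD_\delta$, so \eqref{HN} gives $2\|T_{\psi\circ\omega_j}^{-1}\|^2>j$. But these symbols differ only by automorphisms of $\DD$, so their Toeplitz operators are unitarily equivalent. This contradiction proves the existence of $N$.

Now apply Lemma \ref{Pol} to the function $H_N(w_1+\overline{w_2},\xi)$ on the domain
$$\mathcal X=\{(w_1,w_2,\xi)\in\CC^3:\ w_1+\overline{w_2}\in A_\delta\}.$$
The resulting envelope lies between $H_N$ and $Ne^{\im\xi}$, so it is plurisuperharmonic. It is invariant under the maps
$$(w_1,w_2,\xi)\mapsto(w_1+a,\ w_2-\overline a,\ \xi),\qquad(w_1,w_2,\xi)\mapsto(e^{is}w_1,\ e^{-is}w_2,\ \xi+s)$$
for $a\in\CC$ and $s\in\RR$, and it is multiplied by $e^s$ under $\xi\mapsto\xi+is$. Therefore it has the form $e^{\im\xi}\,\Psi\big((w_1+\overline{w_2})e^{-i\re\xi}\big)$. This gives \eqref{obst} and the asserted superharmonicity. Taking $f=0$ and $\varphi=w+a\re z$ shows that $\Psi$ is locally concave, hence locally Lipschitz.

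For the last assertion, let $\delta<\delta'<1$ and $\cosh y_0=1/\delta'$ with $y_0>0$. Use the pair $f=x+iy$, $\varphi=\delta'e^{ix}\cosh y$ on the strip $|y|<y_0$. It shows that $V(y)=e^y\Psi(\delta'\cosh y)$ is concave. Since $\Psi$ is locally Lipschitz, $V'(0)=V(0)$, so $V(y)\leqslant V(0)(1+y)$. Letting $y\to\pm y_0$ and using \eqref{obst}, we get $V(0)(1\pm y_0)>0$. Thus $y_0<1$, that is, $\delta'>1/\cosh1$. Now let $\delta'\to\delta$.
\end{proof}

The last lemma is needed only for the numerical upper bound on $\delta_*$ and for the Bergman space.

\begin{lem}\label{Var}
Let $\varphi$ be regular with $\delta<|\varphi|<1$ on $\overline\DD$, and put $\varepsilon=\sqrt{2(1-\delta)}/\delta$. If $0<a\varepsilon<1$, then $\widehat{e^{a\widetilde u}}\,\widehat{e^{-a\widetilde u}}\leqslant Q$ on $\DD$, where $Q$ depends only on $a\varepsilon$.
\end{lem}

\begin{proof}
For $w=re^{i\theta}$ in the universal cover of $\{\delta<|w|\leqslant1\}$, let $\ell=\ell(r)$ be as in \eqref{ell}. Put $\lambda=\ell(1)$ and $v=|\theta|+\arctan\ell-\arctan\lambda$, and define
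$$B(w)=\begin{cases}2\delta^{-2}(1-r\cos\theta),&v\leqslant0,\\ v^2+2(v+\lambda)(\lambda-\ell),&v\geqslant0.\end{cases}$$
Where $\theta>0$ and $v>0$, write $w=\delta e^{i\tau}(1-i\ell)$, so that $v=\tau-\arctan\lambda$. Then
$$\nabla B=\frac2\delta e^{i\tau}\big(-1+i(v+\lambda)\big),\qquad\nabla^2B=-\frac{2(v+\lambda)}{\delta^2\ell}\,e^{i\tau}\otimes e^{i\tau}.$$
The values and gradients of the two expressions agree at $v=0$, and $B$ is even in $\theta$. So $B$ is locally concave. It equals $\theta^2$ when $r=1$. Concavity along the chord through $w$ orthogonal to $w$ then gives $B\geqslant\theta^2$ everywhere. When $\theta=0$ we have $B\leqslant\varepsilon^2$.

Given $z_0\in\DD$, rotate $\varphi$ so that $\arg\varphi(z_0)=0$. Since $B\circ\varphi$ is superharmonic, $\widehat{u^2}(z_0)\leqslant\varepsilon^2$. Thus $\widehat{u^2}-u^2\leqslant\varepsilon^2$ on $\DD$. The same bound holds for $\widetilde u$, because $u^2-\widetilde u^{\,2}$ is harmonic.

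We finish with the function of Slavin and Vasyunin \cite{SV}. Fix $\varepsilon_1\in(a\varepsilon,1)$. On the set $\{x_1^2\leqslant x_2<x_1^2+\varepsilon_1^2\}$ put
$$d=\sqrt{\varepsilon_1^2+x_1^2-x_2},\qquad s=x_1+d,\qquad b=(1-d)e^s .$$
The gradient of $b$ is $e^s(1-s,\frac12)$ and its Hessian is $-de^s\,\nabla s\otimes\nabla s$, so $b$ is locally concave. Also $b\leqslant e^{x_1}$. For $\psi=\pm a\widetilde u$, the function $b(\psi,\widehat{\psi^2})$ is therefore superharmonic, and $d=\varepsilon_1$ on $\TT$. Hence $(1-\varepsilon_1)\widehat{e^\psi}\leqslant e^\psi$. Multiply these two inequalities.
\end{proof}

With these lemmas in hand we turn to the theorems.

\begin{proof}[Proof of Theorem \ref{Main}]
A solution of the system exists by Lemma \ref{Exist}. We show that, for the arbitrary solution fixed above, all symbols in $\cD_\delta$ give invertible operators if and only if $\delta>\delta_0$. This also proves that $\delta_0$ is the same for all solutions.

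If $\delta>\delta_0$, then invertibility and the uniform bound follow from Lemmas \ref{Suff} and \ref{Crit} and the approximation described in Section 2.

Since $\cD_\delta\supset\cD_{\delta_0}$ for $\delta\leqslant\delta_0$, it remains to refute the assumption that $T_\varphi$ is invertible for every $\varphi\in\cD_{\delta_0}$. Under this assumption, let $N$ and $\Psi$ be given by Lemma \ref{Env} with $\delta=\delta_0$. That lemma also gives $\delta_0\geqslant1/\cosh1$, so
$$\tan\beta\leqslant\sinh1<\pi/2 .$$
By Lemma \ref{Bdry}, $\Phi$ therefore extends continuously to $\Sigma^*$ and vanishes on the bottom and at both ends.

By Lemmas \ref{Bdry} and \ref{Key}(b), we have $\delta_0\leqslant|W|\leqslant1$ on $\Sigma^*$. Moreover $|W|=1$ only on the closure of the bottom, where $\zeta=1$. Let $1<\rho<1/\delta_0$. By compactness, there are positive numbers $\eta_\rho$, tending to $0$ as $\rho\to1$, such that
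$$\Phi\leqslant\eta_\rho\quad\text{and}\quad|\rho\zeta-1|\leqslant\eta_\rho\qquad\text{on }\{\rho|W|\geqslant1\}.$$
Take $\rho$ so close to $1$ that $N\eta_\rho^2\leqslant1/2$. On the set $\{\rho|W|<1\}\subset\Sigma^*$ the function $\Psi(\rho\zeta)$ is defined and continuous. By \eqref{obst},
\begin{equation}\label{half}
\liminf\Psi(\rho\zeta)\geqslant\tfrac12\quad\text{at every point where }\rho|W|=1 .
\end{equation}

Next we show that $\Psi(\rho\zeta)\geqslant1/2$ at the ends, wherever it is defined. At the right end $\zeta$ equals
$$\zeta_\infty(\ell)=\delta_0(\ell+i)e^{i(\ell-X_0)} .$$
Let $\ell_\rho\in(0,\tan\beta)$ satisfy $\rho|\zeta_\infty(\ell_\rho)|=1$, and put $v(\ell)=\Psi(\rho\zeta_\infty(\ell))$ for $|\ell|<\ell_\rho$. Apply Lemma \ref{Env} to $f=z$ and $\varphi=\rho\delta_0(X_0-\re z+i)$. It gives $v''+v\leqslant0$ in the sense of distributions. Equivalently, $v(\ell)/\cos\ell$ is a concave function of $\tan\ell$. Its derivative at $0$ vanishes, because $\zeta_\infty'(0)=0$ and $\Psi$ is locally Lipschitz. So it is nonincreasing on $[0,\ell_\rho)$, and \eqref{half} gives $v\geqslant1/2$ there. The left end is treated in the same way.

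Now consider
$$R=\frac{\Psi(\rho\zeta)}{\Phi}\quad\text{on}\quad\Omega_\rho=\{\sigma:\ 0<y\leqslant\pi/2,\ \rho|W(\sigma)|<1\}.$$
The set $\Omega_\rho$ contains the top. We claim that $R\geqslant1/(2\eta_\rho)$ on $\Omega_\rho$.

Suppose that $R_0=\inf R<1/(2\eta_\rho)$. By \eqref{half}, $\liminf R\geqslant1/(2\eta_\rho)$ at the points where $\rho|W|=1$. By the preceding paragraph, $R\to+\infty$ at the remaining points of the ends that are limits of points of $\Omega_\rho$. Hence $R_0$ is attained at some $\sigma_0\in\Omega_\rho$. The function
$$D=e^Y\Psi(\rho We^{-iX})-R_0\im p=(R-R_0)\im p$$
is nonnegative, and it is superharmonic on $\Omega_\rho\cap\Sigma$ by Lemma \ref{Env}. Each component of $\Omega_\rho\cap\Sigma$ has a boundary point in $\Sigma$ at which $\rho|W|=1$, and $D>0$ near such a point. So $D>0$ on $\Omega_\rho\cap\Sigma$, and $\sigma_0$ lies on the top.

Let $\nu$ be the inward vector at $\sigma_0$ from Lemma \ref{Key}(c). Hopf's lemma gives $D(\sigma_0+s\nu)\geqslant c_3s$ for some $c_3>0$ and all small $s>0$. On the other hand, $\zeta$ and $\Phi$ are stationary in the direction $\nu$, and $\Psi$ is Lipschitz near $\rho\zeta(\sigma_0)$. Hence $R(\sigma_0+s\nu)-R_0=O(s^2)$, and so $D(\sigma_0+s\nu)=O(s^2)$. This contradiction proves the claim.

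Evaluating the claim at $\sigma=\pi i/2$, we obtain
$$N\geqslant\Psi\big(\rho\zeta(\tfrac{\pi i}2)\big)\geqslant\frac{\Phi(\pi i/2)}{2\eta_\rho}.$$
Since $\Phi(\pi i/2)>0$, this fails as $\rho\to1$. Therefore some $\varphi\in\cD_{\delta_0}$ gives a non-invertible operator, as required.

Finally, Lemma \ref{Env} applies to every $\delta\in(\delta_*,1)$, so $\delta_*\geqslant1/\cosh1$. If $\delta>\sqrt3-1$, then $\varepsilon<1$ in Lemma \ref{Var}. That lemma with $a=1$, together with Lemma \ref{Crit}, shows that $\delta_*\leqslant\sqrt3-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Berg}]
Put $\delta=0.765$. By normalization and approximation, it suffices to bound $\|\mathbf T_\varphi^{-1}\|$ uniformly for regular $\varphi$ with $\delta<|\varphi|<1$ on $\overline\DD$. For this $\delta$ we have $\varepsilon<0.9$ and $J_\delta(1)<0.15$.

Apply Lemma \ref{Var} with $a=1/0.9$, and then Lemma \ref{HS}. We get $\widetilde u=b_1+\widetilde b_2+\mathrm{const}$, where $\|b_1\|_\infty$ is bounded by an absolute constant and $\|b_2\|_\infty<0.45\pi$. Conjugating, $u+\widetilde b_1-\theta_0=b_2$ for some real constant $\theta_0$. Extend $b_1$ and $b_2$ harmonically to $\DD$, and put $G=\exp(b_1+i\widetilde b_1-i\theta_0)$. Then $G$ and $1/G$ are analytic and bounded by an absolute constant. By Lemma \ref{Inv},
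$$|\arg(\varphi G)|=|\arg\varphi-u+b_2|\leqslant0.15+0.45\pi<\frac\pi2\quad\text{on }\DD .$$
Thus $\re(\varphi G)\geqslant c_4$ on $\DD$ for an absolute constant $c_4>0$. It follows that $\mathbf T_\varphi\mathbf T_G=\mathbf T_{\varphi G}$ has an inverse of norm at most $1/c_4$. Since $\mathbf T_G$ is invertible, so is $\mathbf T_\varphi$, and $\|\mathbf T_\varphi^{-1}\|\leqslant\|G\|_\infty/c_4$.
\end{proof}

\end{document}
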